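\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{define}{Definition}
\newtheorem{note}{Note}

\newcommand{\code}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\Prob}[1]{\mathbb P\left\{#1\right\}}
\newcommand{\Expect}[1]{\mathbb E\left\{#1\right\}}
\newcommand{\FER}{\operatorname{FER}_{\mathrm{ML}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Every Asymptotically Good Binary Linear Code Needs Exponentially Many Checks to Reach Its ML Erasure Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On the binary erasure channel, iterative decoding attains maximum-likelihood (ML) performance once sufficiently many redundant rows are adjoined to the parity-check matrix. In this work, it is proved that the required number of rows is $2^{\Theta(n)}$ for every binary linear code of length $n$ whose rate and relative distance are bounded away from zero. Even approaching the ML threshold has exponential cost. There are $\alpha,\gamma>0$, depending only on the rate and the relative distance, such that iterative decoding with any $e^{\gamma n}$ parity checks fails with overwhelming probability when the erasure probability is $\alpha$ below the ML threshold. No structure or randomness of the code is assumed. The result remains true if the decoder uses exponentially many hidden variables and guesses a linear number of symbols.
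\end{abstract}

\section{Introduction}

\IEEEPARstart{O}{n} the binary erasure channel (BEC), a linear code can be decoded in two standard ways. The maximum-likelihood (ML) decoder solves the whole system of parity-check equations. The iterative decoder solves one equation with one unknown at a time. It is much faster for low-density parity-check (LDPC) codes~\cite{gallager}, but it halts on the \emph{stopping sets} of the parity-check matrix~\cite{di}.

Stopping sets can be removed by adjoining redundant rows. The number of rows needed to remove those smaller than the minimum distance is the \emph{stopping redundancy} of~\cite{sv}, which was refined to a hierarchy in~\cite{hehn}. With still more rows, the iterative decoder becomes equivalent to the ML decoder. For an $[n,k]$ code with $r=n-k$, it suffices to take $2^{r-1}$ rows~\cite{ht}, or all dual codewords of weight at most $k+1$~\cite{wa}. The problem of minimizing the number of rows for a given code was posed in~\cite{wa} and studied in~\cite{hs}. In~\cite{ysbk}, Yakimenka, Skachek, Bocharova and Kudryashov extended the hierarchy up to this number, the \emph{ML stopping redundancy} $\rho_r$. They obtained upper bounds for specific codes and for ensembles, and they observed numerically that the bound for random codes grows exponentially.

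This leaves a basic question. Can a well-chosen good code, with a well-chosen matrix of moderate size, be decoded iteratively with ML or nearly ML performance?

The known negative results apply to restricted classes. Counting arguments such as the one in~\cite{sv} need a large dual distance, and so they say little about LDPC codes. The gap between the iterative and the ML thresholds was analyzed in~\cite{mmu} for random LDPC ensembles decoded on their defining graphs. Recently, Zhu~\cite{zhu} proved that for random regular LDPC codes, the redundant checks of weight up to $c\log n$, for an explicit $c$, do not move the iterative threshold. It is also known that asymptotically good codes have no cycle-free Tanner graphs~\cite{etv}, and that linear programming decoding is not exact on them~\cite{kashyap}. In~\cite{kashyap}, it was suggested that a similar limitation should hold for iterative decoding. On the BEC, such a limitation has to be quantitative, since the full dual code always gives ML performance.

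In this work, we answer the question in the negative for all asymptotically good binary linear codes. Fix $R,\delta>0$, and let a code have rate at least $R$ and relative distance at least $\delta$. We show that, with at most $e^{\gamma n}$ parity checks and hidden variables, the iterative threshold stays at least $\alpha$ below the ML threshold, where $\alpha,\gamma>0$ depend only on $R$ and $\delta$ (Theorem~\ref{thm:main}). It follows that $\rho_r=2^{\Theta(n)}$. It also follows that ML performance requires checks of weight $\Omega(n)$. For random regular LDPC codes, the bound of~\cite{zhu} on this weight is $\Omega(\log n)$.

The proof studies the linear forms that the decoder computes on its way. Each of them is a sum of received symbols. Suppose that only slightly more than $k$ symbols are received. We show that the minimum distance makes it exponentially unlikely that a fixed form is a sum of slightly fewer than half of them. On the other hand, a successful decoder always yields such a form, and this form belongs to a small family. We then locate, inside any good code, a shortened code that operates in this regime at the ML threshold.

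Two ingredients are adapted from other settings. Selecting the first large element of a derivation is a standard device in proof complexity~\cite{bw}. Our moment estimate uses the small bias~\cite{nn} of a sum of random positions of a code with large distance (cf.~\cite{gm}).

The paper is organized as follows. Section~\ref{sec:prelim} contains the definitions and the decoding model. In Section~\ref{sec:overhead}, we bound the number of symbols that an iterative decoder needs. In Section~\ref{sec:ml}, we compare it with the ML decoder, and derive the bounds on the stopping redundancy hierarchy for codes and ensembles. Section~\ref{sec:concl} states some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Let $\code$ be a binary linear $[n,k,d]$ code with $k\ge1$. Denote $r\triangleq n-k$ and $[n]\triangleq\{1,\dots,n\}$. Let $\code^*$ be the space of linear maps $\code\to\mathbb F_2$, which we call \emph{forms}. For $i\in[n]$ and $A\subseteq[n]$, define the forms
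\[
g_i(c)\triangleq c_i,\qquad g(A)\triangleq\sum_{i\in A}g_i .
\]

We describe a channel output by the set $X\subseteq[n]$ of its \emph{unerased} positions. The set $X$ is \emph{spanning} if no nonzero codeword vanishes on it. This is exactly the condition for the ML decoder to succeed.

Let $\FER(p)$ be the failure probability of the ML decoder when the erasure probability is $p$. It increases continuously and strictly from $0$ to $1$. The \emph{ML threshold} $p^*$ of $\code$ is defined by $\FER(p^*)=1/2$.

We use two standard inequalities~\cite{mcd}. By the Azuma--Hoeffding inequality, a sum of at most $n$ successively revealed indicators deviates from the sum of their conditional means by $\lambda$ or more, in a given direction, with probability at most $e^{-2\lambda^2/n}$. By the bounded differences inequality, the same bound holds for the deviation of a function of $n$ independent variables from its mean, if changing one variable changes the function by at most one.

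\subsection{Stopping Sets and Iterative Decoding}

A \emph{stopping set} of a parity-check matrix is a nonempty set of columns that no row meets in exactly one position. It is \emph{coverable} if it does not contain the support of a nonzero codeword.

\begin{define}[\cite{ysbk}]
For $1\le\ell\le r$, the $\ell$-th stopping redundancy $\rho_\ell(\code)$ is the least number of rows in a parity-check matrix of $\code$ that has no coverable stopping set of size at most $\ell$.
\end{define}

Thus, $\rho_r(\code)$ is the least number of rows for which the iterative decoder succeeds whenever the ML decoder does.

We also allow hidden variables~\cite{wiberg}. A \emph{generalized parity-check matrix} of $\code$ is a binary $m\times n'$ matrix, $n'\ge n$, whose null space projects onto $\code$ in the first $n$ coordinates. The other $n'-n$ symbols are not transmitted. The iterative decoder repeatedly finds a row with exactly one unknown symbol and solves for that symbol.

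\subsection{Dictionaries}

The following model contains all these decoders.

\begin{define}
A \emph{dictionary} of $\code$ is a set $\cP\subseteq\code^*$ that contains $0,g_1,\dots,g_n$. The forms \emph{derivable} from $X\subseteq[n]$ are defined recursively. The forms $0$ and $g_i$, $i\in X$, are derivable. A sum of two derivable forms is derivable if it belongs to $\cP$. The set $X$ is \emph{$\cP$-decodable} if $g_i$ is derivable for all but at most $d/2$ positions $i\in[n]$.
\end{define}

A superset of a $\cP$-decodable set is $\cP$-decodable. Moreover, a $\cP$-decodable set is spanning, because a codeword that vanishes on it has weight at most $d/2$.

\begin{lemma}\label{lem:dict}
For every $m\times n'$ generalized parity-check matrix of $\code$, there is a dictionary of size at most $(m+1)n'+1$ with the following property. If the iterative decoder, started from $X$, recovers position $i\in[n]$, then $g_i$ is derivable from $X$.
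\end{lemma}

\begin{IEEEproof}
Choose a linear map $c\mapsto\tilde c$ from $\code$ to the null space of the matrix such that $\tilde c$ extends $c$. Put $g_i(c)=\tilde c_i$ for all $i\le n'$. For a row with support $i_1<\dots<i_w$, consider the partial sums $f_a=g_{i_1}+\dots+g_{i_a}$. Note that $f_0=f_w=0$. Let $\cP$ consist of $0$, all $g_i$, and the partial sums of all rows.

Suppose that all the forms $g_{i_1},\dots,g_{i_w}$, except possibly $g_{i_a}$, are derivable. Adding them one at a time from the left, we derive $f_{a-1}$. Starting from $f_w=0$ and adding from the right, we derive $f_a$. Hence $g_{i_a}=f_{a-1}+f_a$ is derivable. The claim follows by induction on the decoding steps.
\end{IEEEproof}

\section{Lower Bound on the Overhead of Iterative Decoding}\label{sec:overhead}

For $0<\delta\le1$, let $b=b(\delta)$ be the unique solution in $(0,1/e)$ of
\begin{equation}\label{eq:b}
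1000\,b\ln(1/b)=\delta .
\end{equation}
In particular, $b\le\delta/1000$. Throughout this section, we assume that $d\ge\delta n$ and $k\ge b^{-4}$, so that $b^2k\ge10^6$. We denote
\[
\nu\triangleq\lfloor b^3k\rfloor,\qquad t\triangleq k+\nu .
\]
By the Singleton bound,
\begin{equation}\label{eq:room}
n-t\ge d-1-\nu\ge\delta n/2 .
\end{equation}

\begin{define}
Let $X\subseteq[n]$ and $|X|=t$. A form $v$ is \emph{skewed} on $X$ if $v=g(A)$ for some $A\subseteq X$ such that
\begin{equation}\label{eq:skew}
2b\le 1-\frac{2|A|}{t}\le5b .
\end{equation}
\end{define}

\subsection{A Fixed Form Is Rarely Skewed}

The following lemma is the main step. It applies to a small random perturbation of an arbitrary spanning set.

\begin{lemma}\label{lem:rare}
Let $X'$ be a spanning set of size $t$, and let $j$ be an integer with $bk/130\le j\le bk/60$. Choose $j$-element sets $Z\subseteq X'$ and $Y\subseteq[n]\setminus X'$ uniformly and independently, and put $X=(X'\setminus Z)\cup Y$. Then, for every fixed $v\in\code^*$,
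\[
\Prob{v\text{ is skewed on }X}\le e^{-b^2k/5}.
\]
\end{lemma}

\begin{IEEEproof}
Fix an information set $B\subseteq X'$. For $x\in B$, let $c^{(x)}$ be the codeword whose only nonzero position in $B$ is $x$. Every form $u$ equals $g(\sigma(u))$ for a unique subset $\sigma(u)$ of $B$, namely $\sigma(u)=\{x\in B:u(c^{(x)})=1\}$. Put
\[
\Lambda(u)\triangleq k-2|\sigma(u)|=\sum_{x\in B}(-1)^{u(c^{(x)})}.
\]

\emph{Step 1.} Let $F$ be a uniformly random subset of $Y$. We show that for every fixed form $u$,
\begin{equation}\label{eq:tail}
\Prob{\Lambda(u+g(F))\ge bk}\le4e^{-b^2k/3},
\end{equation}
where the probability is over both $Y$ and $F$.

Let $c$ be a codeword. Given $Y$, the mean of $(-1)^{|F\cap\supp(c)|}$ is one if $Y$ misses $\supp(c)$, and it is zero otherwise. Therefore, with $s=\lfloor b^2k/3\rfloor$,
\[
\Expect{\Lambda(u+g(F))^{2s}}
=\sum_{(x_1,\dots,x_{2s})\in B^{2s}}(-1)^{u(c)}\,\Prob{Y\cap\supp(c)=\emptyset},
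\]
where $c=c^{(x_1)}+\dots+c^{(x_{2s})}$.

We have $c=0$ only if every index occurs in the tuple an even number of times. There are at most $(2s-1)!!\,k^s\le(sk)^s$ such tuples. For any other tuple, $c$ is a nonzero codeword with at most $2s+\nu\le\delta n/2$ ones in $X'$. It thus has at least $\delta n/2$ ones outside $X'$, and $Y$ misses all of them with probability at most $e^{-\delta j/2}$. By Markov's inequality, the left-hand side of~\eqref{eq:tail} is at most
\[
\left(\frac{s}{b^2k}\right)^{s}+b^{-2s}e^{-\delta j/2}.
\]
The first term is at most $3^{-s}\le3e^{-b^2k/3}$. By~\eqref{eq:b}, we have $\delta j/2\ge3b^2k\ln(1/b)$, so the second term is at most $e^{-2b^2k}$. This proves~\eqref{eq:tail}.

\emph{Step 2.} Suppose that $v=g(A)$, where $A\subseteq X$ satisfies~\eqref{eq:skew}. Put $F=A\cap Y$ and $Q=A\cap(X'\setminus B)$. Then $A\cap B$ is the set
\[
\sigma_{F,Q}\triangleq\sigma\bigl(v+g(Q)+g(F)\bigr),
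\]
and $|A|-\nu-j\le|\sigma_{F,Q}|\le|A|$. Consequently,
\begin{align}
k-2|\sigma_{F,Q}|&\ge2bt-\nu\ge bk,\label{eq:c1}\\
|\sigma_{F,Q}|&\ge(1-5b)t/2-\nu-j\ge(1-6b)t/2,\label{eq:c2}\\
\sigma_{F,Q}\cap Z&=\emptyset .\label{eq:c3}
\end{align}

We take the union bound over all $F\subseteq Y$ and $Q\subseteq X'\setminus B$. For fixed $Y$, $F$ and $Q$, the set $\sigma_{F,Q}$ does not depend on $Z$. If it satisfies~\eqref{eq:c2}, then the probability of~\eqref{eq:c3} is at most
\[
\left(1-\frac{|\sigma_{F,Q}|}{t}\right)^j\le2^{-j}(1+6b)^j\le2^{-j}e^{b^2k/10}.
\]
The factor $2^{-j}$ turns the sum over $F\subseteq Y$ into an average. After averaging over $Y$ as well, we can apply~\eqref{eq:tail}, with $u=v+g(Q)$, to the event~\eqref{eq:c1}. There are $2^\nu$ choices of $Q$, and so
\[
\Prob{v\text{ is skewed on }X}\le2^\nu\cdot e^{b^2k/10}\cdot4e^{-b^2k/3}\le e^{-b^2k/5}.
\]
\end{IEEEproof}

\subsection{Successful Decoding Produces a Skewed Form}

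Let $\cP$ be a dictionary. Choose $y_1,\dots,y_L\in[n]$ uniformly and independently, where
\[
L\triangleq\left\lceil\frac{2(\nu+1)\ln(1/b)}{\delta}\right\rceil
=\left\lceil\frac{\nu+1}{500b}\right\rceil\le\frac{b^2k}{100}.
\]
Let $\cF$ be the set of all forms that are obtained by adding at most $2/b^2$ elements of $\cP$ to a subsum of $g_{y_1}+\dots+g_{y_L}$. Since $0\in\cP$,
\begin{equation}\label{eq:F}
|\cF|\le|\cP|^{2/b^2}\,2^L .
\end{equation}
The family $\cF$ is random, but it does not depend on the channel output.

\begin{lemma}\label{lem:exists}
Let $X$ be a fixed $\cP$-decodable set of size $t$. With probability at least $1/2$, some form in $\cF$ is skewed on $X$.
\end{lemma}

\begin{IEEEproof}
List the derivable forms in an order in which they can be derived. Following this order, assign to each of them a set $A(z)\subseteq X$ with $g(A(z))=z$, so that each set either has at most one element, or is the symmetric difference of two earlier sets. For $y\in[n]$, put $A_y=A(g_y)$ if $g_y$ is derivable, and $A_y=\emptyset$ otherwise.

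\emph{Step 1.} We show that the sets $A_{y_1},\dots,A_{y_L}$ are likely to contain most of $X$. For $x\in X$, let $\mu_x$ be the fraction of positions $y\in[n]$ such that $x\in A_y$.

Take any $W\subseteq X$ of size $\nu+1$. Since $|X\setminus W|=k-1$, some nonzero codeword $c$ vanishes on $X\setminus W$. The form $g_y$ is derivable for at least $d/2$ positions $y\in\supp(c)$. For each of them, $1=c_y=\sum_{x\in A_y}c_x$, and so $A_y$ meets $W$. Hence $\sum_{x\in W}\mu_x\ge\delta/2$.

It follows that $\mu_x<\delta/(2\nu+2)$ for at most $\nu$ elements $x$. The expected number of elements of $X$ outside $A_{y_1}\cup\dots\cup A_{y_L}$ is therefore at most
\[
\nu+te^{-L\delta/(2\nu+2)}\le\nu+bt\le2bt .
\]
With probability at least $1/2$, this number is at most $4bt$. We assume from now on that this is the case.

\emph{Step 2.} We build a sequence of sets whose union grows slowly. Let $T$ denote the union of the sets chosen so far, which is initially empty. As long as some derivable $z$ satisfies $|A(z)\setminus T|>b^2t/2$, take the first such $z$ in the list and append $A(z)$ to the sequence. Since $b^2t/2>1$, this set is the symmetric difference of two earlier sets in the list. By the choice of $z$, we obtain $|A(z)\setminus T|\le b^2t$.

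This procedure stops after at most $2/b^2$ steps. We then append $A_{y_1},\dots,A_{y_L}$. Each of these sets contributes at most $b^2t/2$ new elements, because the procedure has stopped.

Thus, every set in the sequence contributes at most $b^2t$ new elements, and at most $4bt$ elements are left at the end. Let $A^1,\dots,A^q$ be the shortest prefix whose union omits a fraction $\zeta\le4b$ of $X$. Then $\zeta\ge4b-b^2\ge3b$.

\emph{Step 3.} Let $A$ be the symmetric difference of a uniformly random subfamily of $A^1,\dots,A^q$. Every outcome satisfies $g(A)\in\cF$. For $x\in X$, let $e_x\in\mathbb F_2^q$ record which of the $q$ sets contain $x$. Then
\[
1-\frac{2|A|}{t}=\frac1t\sum_{x\in X}(-1)^{\langle\xi,e_x\rangle},
\]
where $\xi$ is uniform in $\mathbb F_2^q$. This random variable has mean $\zeta$ and variance
\[
t^{-2}\,\bigl|\{(x,x')\in X^2:e_x=e_{x'}\ne0\}\bigr|.
\]
Two elements with the same nonzero vector enter the union at the same step. Hence the variance is at most $b^2$, and some outcome is within $b$ of $\zeta\in[3b,4b]$. This outcome satisfies~\eqref{eq:skew}.
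\end{IEEEproof}

\subsection{The Overhead Bound}

\begin{thm}\label{thm:overhead}
Let $\code$ be a binary linear $[n,k,d]$ code with $d\ge\delta n$, and let $\cP$ be a dictionary with $\ln|\cP|\le b^4k/100$. Then a uniformly random set of $k+\lfloor b^3k\rfloor$ positions is $\cP$-decodable with probability at most $e^{-b^2k/20}$.
\end{thm}

\begin{IEEEproof}
Since $|\cP|\ge2$, the hypothesis implies that $k\ge b^{-4}$. Denote the probability in question by $\pi$, and put $j_0=\lfloor bk/60\rfloor$. Choose a uniformly random set $W$ of $t-j_0$ positions. Given $W$, choose two independent uniformly random supersets $X$ and $X'$ of size $t$. Each of them is a uniformly random $t$-set. By the Cauchy--Schwarz inequality, both are $\cP$-decodable with probability at least $\pi^2$. Choose $\cF$ independently. By Lemma~\ref{lem:exists},
\begin{equation}\label{eq:lower}
\Prob{X'\text{ is spanning, and some }v\in\cF\text{ is skewed on }X}\ge\pi^2/2 .
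\end{equation}

Let $j=|X\setminus X'|\le j_0$. If $j<j_0/2$, then more than half of the elements of $X\setminus W$ lie in $X'\setminus W$. By~\eqref{eq:room}, this happens with probability at most
\[
2^{j_0}\left(\frac{j_0}{n-t}\right)^{j_0/2}\le2^{-j_0}.
\]
Otherwise, $bk/130\le j\le bk/60$. Given $X'$, $j$ and $\cF$, the law of $X$ is invariant under all permutations of $[n]$ that preserve $X'$. It is therefore the law in Lemma~\ref{lem:rare}. By~\eqref{eq:F}, we have $|\cF|\le e^{b^2k/25}$. The union bound and~\eqref{eq:lower} give
\[
\pi^2/2\le2^{-j_0}+e^{b^2k/25-b^2k/5}\le2e^{-4b^2k/25}.
\]
Hence $\pi\le2e^{-2b^2k/25}\le e^{-b^2k/20}$.
\end{IEEEproof}

\section{The Gap to ML Performance}\label{sec:ml}

Theorem~\ref{thm:overhead} does not yet separate the two decoders, because the ML decoder may also need many more than $k$ symbols. We show next that, shortly before the ML decoder succeeds, there is a stage after which it makes use of almost every relevant symbol. The shortened code at that stage has a very small ML overhead, and we apply Theorem~\ref{thm:overhead} to it.

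\subsection{Revealing the Symbols One by One}

Arrange $[n]$ in a uniformly random order, and let $X_i$ be the set of the first $i$ positions. Let $\tau$ be the least $i$ such that $X_i$ is spanning. For a code with $d\ge\delta n$, put
\begin{equation}\label{eq:M}
M\triangleq\left\lceil\frac{10}{b^3\delta^2}\right\rceil,\qquad
\lambda\triangleq\left\lfloor\frac{k}{M^M}\right\rfloor .
\end{equation}
We have $k\le\tau\le n-d+1$ and $\lambda<d$, so that $\tau+\lambda\le n$.

\begin{thm}\label{thm:hitting}
Let $\code$ be a binary linear $[n,k,d]$ code with $d\ge\delta n$, and let $\cP$ be a dictionary with $\ln|\cP|\le b\lambda/20$. Then
\[
\Prob{X_{\tau+\lambda}\text{ is $\cP$-decodable}}\le3n^2e^{-2\lambda^2/n}.
\]
\end{thm}

\begin{IEEEproof}
The hypothesis implies that $\lambda\ge1$. Let $\code_i$ be the subcode of words that vanish on $X_i$. Let $k_i$ be its dimension, $U_i$ the union of the supports of its words, and $n_i=|U_i|$. The sequence $n_i$ is non-increasing, $k_\tau=0$, and
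\begin{equation}\label{eq:ni}
\delta n\le n_i\le n-i\qquad\text{for }i<\tau .
\end{equation}

\emph{Step 1.} Condition on the first $j$ positions. The next position lowers the dimension by one if and only if it lies in $U_j$, which has probability $n_j/(n-j)$. For $i\le j$, it lies in $U_i$ with probability at most $n_i/(n-j)$. Also, $U_i\cap X_i=\emptyset$. By the Azuma--Hoeffding inequality, except with probability $n(n+1)e^{-2\lambda^2/n}$, all pairs $0\le i<i'\le n$ satisfy
\begin{align}
k_i-k_{i'}&\ge\sum_{j=i}^{i'-1}\frac{n_j}{n-j}-\lambda,\label{eq:m1}\\
|U_i\cap X_{i'}|&\le\sum_{j=i}^{i'-1}\frac{n_i}{n-j}+\lambda.\label{eq:m2}
\end{align}

\emph{Step 2.} Call an index $i$ \emph{exceptional} if $k_i\ge5\lambda/b^3$, and there is an $i'$ such that $X_{i'}$ is $\cP$-decodable and $|U_i\cap X_{i'}|\le(1+b^3)k_i$.

Fix $i$, condition on the first $i$ positions, and suppose that $k_i\ge5\lambda/b^3$. Regard $\code_i$ as a code on the set of positions $U_i$. Its minimum distance is at least $d\ge\delta n_i$. The restrictions of the forms in $\cP$ to $\code_i$ make up a dictionary $\cP_i$ of this code, and
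\[
\ln|\cP_i|\le b\lambda/20\le b^4k_i/100 .
\]
Restriction preserves sums, and it maps $g_y$ to zero for $y\notin U_i$. Hence, if $X_{i'}$ is $\cP$-decodable, then $U_i\cap X_{i'}$ is $\cP_i$-decodable.

Thus, if $i$ is exceptional, then the first $k_i+\lfloor b^3k_i\rfloor$ elements of $U_i$ form a $\cP_i$-decodable set. The order of $U_i$ is still uniformly random. By Theorem~\ref{thm:overhead}, this event has probability at most $e^{-b^2k_i/20}\le e^{-\lambda}\le e^{-2\lambda^2/n}$. Therefore, an exceptional index exists with probability at most $ne^{-2\lambda^2/n}$.

\emph{Step 3.} Since $n(n+1)+n\le3n^2$, it remains to find an exceptional index whenever~\eqref{eq:m1} and~\eqref{eq:m2} hold for all pairs and $X_{\tau+\lambda}$ is $\cP$-decodable.

Put $i_a=\tau-M^a\lambda$ for $a=0,1,\dots,M$. These indices are nonnegative, because $\tau\ge k$. Since $0\le n_{i_0}\le\dots\le n_{i_M}\le n$, there is an $a\ge1$ such that
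\[
n_{i_a}-n_{i_{a-1}}\le n/M .
\]
Write $i=i_a$ and $w=\tau-i=M^a\lambda$, so that $\lambda\le w/M$. By~\eqref{eq:ni} and~\eqref{eq:m1} with $i'=\tau$,
\begin{equation}\label{eq:ki}
k_i\ge\delta w-\lambda\ge\delta w/2\ge\delta M\lambda/2\ge5\lambda/b^3 .
\end{equation}
For $i\le j<i_{a-1}$, we have $n_i-n_j\le n/M$. For the remaining $w/M$ values of $j<\tau$, we have $n_i-n_j\le n$. Using~\eqref{eq:ni} again,
\[
\sum_{j=i}^{\tau-1}\frac{n_i-n_j}{n-j}\le\frac{2w}{M\delta}.
\]
Subtract~\eqref{eq:m1} from~\eqref{eq:m2} with $i'=\tau$, and account for $\lambda$ further positions. By~\eqref{eq:ki} and~\eqref{eq:M},
\[
|U_i\cap X_{\tau+\lambda}|-k_i\le\frac{2w}{M\delta}+3\lambda
\le\frac{5w}{M\delta}\le\frac{10k_i}{M\delta^2}\le b^3k_i .
\]
Hence $i$ is exceptional.
\end{IEEEproof}

\subsection{The Threshold Gap}

To pass to the BEC, we use the sharpness of the ML threshold, which is due to Tillich and Z\'emor~\cite{tz}. A short proof of the version that we need is given in the Appendix.

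\begin{lemma}\label{lem:sharp}
Fix $R,\delta\in(0,1)$ and $0<\alpha\le\min\{R,\delta\}/2$. There is a $\theta>0$ such that, for all sufficiently large $n$, every binary linear $[n,k,d]$ code with $k\ge Rn$ and $d\ge\delta n$ satisfies $\alpha\le p^*\le1-\alpha$ and
\[
\FER(p^*-\alpha)\le e^{-\theta n},\qquad\FER(p^*+\alpha)\ge1-e^{-\theta n}.
\]
\end{lemma}

We can now state the main result.

\begin{thm}\label{thm:main}
For all $R,\delta\in(0,1)$, there exist $\alpha,\gamma>0$ and $n_0$ such that the following holds. Let $\code$ be any binary linear $[n,k,d]$ code with $n\ge n_0$, $k\ge Rn$ and $d\ge\delta n$, and let $p^*$ be its ML threshold.
\begin{enumerate}
\item[i)] At erasure probability $p^*-\alpha$, the ML decoder fails with probability at most $e^{-\gamma n}$.
\item[ii)] For every dictionary with $|\cP|\le e^{3\gamma n}$ and every erasure probability $p\ge p^*-\alpha$, the set of unerased positions is $\cP$-decodable with probability at most $e^{-\gamma n}$.
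\item[iii)] For every generalized parity-check matrix of $\code$ with at most $e^{\gamma n}$ rows and at most $e^{\gamma n}$ columns, and every $p\ge p^*-\alpha$, the iterative decoder leaves more than $d/2$ code symbols erased with probability at least $1-e^{-\gamma n}$.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
Put $\alpha=R/(8M^M)$, take $\theta$ from Lemma~\ref{lem:sharp}, and put $\gamma=\min\{\theta/2,\alpha^2,b\alpha/15\}$. Statement i) is contained in Lemma~\ref{lem:sharp}. Statement iii) follows from ii) and Lemma~\ref{lem:dict}. By monotonicity, it suffices to prove ii) for $p=p^*-\alpha$.

For large $n$, we have $\lambda\ge4\alpha n$. Thus $\ln|\cP|\le b\alpha n/5\le b\lambda/20$, and Theorem~\ref{thm:hitting} applies.

Let $N$ and $N'$ be binomial variables with $n$ trials and success probabilities $1-p^*+\alpha$ and $1-p^*-\alpha$, independent of the random order. Then $X_N$ and $X_{N'}$ are distributed as the unerased sets at erasure probabilities $p^*-\alpha$ and $p^*+\alpha$, respectively. By Lemma~\ref{lem:sharp}, we have $N'<\tau$ except with probability $e^{-\theta n}$. Moreover, $N\le N'+4\alpha n$ except with probability $2e^{-2\alpha^2n}$. If both inequalities hold, then $X_N\subseteq X_{\tau+\lambda}$. Consequently,
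\[
\Prob{X_N\text{ is $\cP$-decodable}}\le e^{-\theta n}+2e^{-2\alpha^2n}+3n^2e^{-32\alpha^2n}\le e^{-\gamma n}
\]
for large $n$.
\end{IEEEproof}

\begin{note}
Statement iii) also covers polynomial-size graphs whose constraint nodes are optimally decoded linear codes of length $o(n)$. Indeed, such a node can be replaced by its $2^{o(n)}$ parity checks.
\end{note}

\subsection{Stopping Redundancy Hierarchy}

In the next two corollaries, $\code$, $\alpha$ and $\gamma$ are as in Theorem~\ref{thm:main}, and $n$ is sufficiently large in terms of $R$ and $\delta$.

\begin{cor}\label{cor:rho}
If $\min\{r,(p^*-\alpha/2)n\}\le\ell\le r$, then
\[
e^{\gamma n}<\rho_\ell(\code)\le2^{r-1}.
\]
In particular, $\rho_r=2^{\Theta(n)}$ for every asymptotically good family of binary linear codes.
\end{cor}

\begin{IEEEproof}
The upper bound is that of~\cite{ht}. Take a parity-check matrix with at most $e^{\gamma n}$ rows, and let $p=p^*-\alpha$. With probability tending to one, there are at most $(p^*-\alpha/2)n$ erasures, the ML decoder succeeds, and the iterative decoder fails. Fix such an erasure pattern. It has at most $r$ elements, because the ML decoder succeeds. The positions that the iterative decoder leaves erased form a coverable stopping set of size at most $\ell$.
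\end{IEEEproof}

Two other ways to strengthen the decoder are to use all checks of small weight~\cite{zhu}, and to guess symbols when it halts, as the Maxwell decoder does~\cite{mmu}.

\begin{cor}\label{cor:guess}
There is an $\omega>0$, depending only on $R$ and $\delta$, with the following properties.
\begin{enumerate}
\item[i)] The conclusion of Theorem~\ref{thm:main}~iii) holds for every parity-check matrix whose rows have weight at most $\omega n$, regardless of their number.
\item[ii)] In the setting of Theorem~\ref{thm:main}~iii), with probability at least $1-e^{-\gamma n/2}$, there is no set of at most $\omega n$ code symbols whose disclosure lets the iterative decoder finish.
\end{enumerate}
\end{cor}

\begin{IEEEproof}
Let $h$ be the binary entropy function in nats. Choose $0<\omega\le1/2$ such that $h(\omega)+\omega\ln(1/\alpha)\le\gamma/2$. There are at most $e^{h(\omega)n}$ sets $G\subseteq[n]$ with $|G|\le\omega n$. This bounds the number of distinct rows and proves i).

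For ii), we may assume that $p=p^*-\alpha$. Let $\cP$ be the dictionary from Lemma~\ref{lem:dict}, and let $X$ be the unerased set. For a fixed $G$, the law of $X\cup G$ is the law of $X$ conditioned on $G\subseteq X$. This condition has probability at least $\alpha^{\omega n}$. Hence $X\cup G$ is $\cP$-decodable with probability at most $\alpha^{-\omega n}e^{-\gamma n}$. The union bound over $G$ completes the proof.
\end{IEEEproof}

\begin{note}
Neither assumption on the code can be dropped. Cycle codes of graphs can have positive rate and logarithmic distance. Their incidence matrices have no coverable stopping sets, since every forest with an edge has a leaf. Simplex codes have $d>n/2$ and vanishing rate. Their checks of weight three give ML performance, since they let the decoder add any two known forms. Note also that $\alpha$ depends on $\delta$. There is thus no conflict with threshold saturation~\cite{kru}, where the relative distance tends to zero as the coupled chain grows.
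\end{note}

\subsection{Case Study: Standard Random and Gallager Ensembles}

Two ensembles are considered in~\cite{ysbk}: the standard random ensemble, and the $(J,K)$-regular Gallager ensemble. Fix a design rate in $(0,1)$ for the first, and $3\le J<K$ for the second. In both cases, the rate is at least the design rate, and the minimum distance is linear in $n$ with probability tending to one~\cite{gallager}. By Corollary~\ref{cor:rho}, the ML stopping redundancy is $2^{\Theta(n)}$, both for a typical code and on average. Therefore, no better upper bound can remove the exponential growth observed in~\cite{ysbk}.

\section{Conclusions}\label{sec:concl}

We proved that, for an asymptotically good binary linear code, no representation of subexponential size brings iterative erasure decoding to the ML threshold. This determines the ML stopping redundancy of all such codes up to a constant factor in the exponent.

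The constants given by the proof are very small. We obtain $\alpha=R\exp(-\delta^{-5-o(1)})$ as $\delta\to0$, and so the bounds are not informative at short lengths. The exponential loss occurs only in Step~3 of the proof of Theorem~\ref{thm:hitting}. It remains open whether $\alpha$ can be made polynomial in $R$ and $\delta$, and whether $\ln\rho_r=\Omega(kd/n)$ holds for codes of sublinear distance $d\ge3$.

\appendix[Proof of Lemma~\ref{lem:sharp}]

The ML decoder succeeds if there are fewer than $d$ erasures, and it fails if there are fewer than $k$ unerased positions. Hence $\delta/2\le p^*\le1-R/2$ for large $n$.

Put $\eta=\alpha\delta/2$ and let $p\in[\alpha,1]$. Let $D$ be the dimension of the subcode supported on the erased positions, at erasure probability $p$. Changing the status of one position changes $D$ by at most one, so the bounded differences inequality applies. If $\Expect{D}\ge\eta n$, then
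\begin{equation}\label{eq:alt1}
1-\FER(p)=\Prob{D=0}\le e^{-2\eta^2n}.
\end{equation}
Otherwise, $D\le2\eta n$ except with probability $e^{-2\eta^2n}$. In that case, reveal each erased position independently with probability $\alpha/p\ge\alpha$. This produces the BEC with erasure probability $p-\alpha$. The support of a given nonzero codeword stays erased with probability at most $(1-\alpha)^d\le e^{-2\eta n}$. Therefore,
\begin{equation}\label{eq:alt2}
\FER(p-\alpha)\le e^{-2\eta^2n}+(2/e)^{2\eta n}.
\end{equation}

Recall that $\FER(p^*)=1/2$. For large $n$, inequality~\eqref{eq:alt1} is false at $p=p^*$, so~\eqref{eq:alt2} holds there. Similarly,~\eqref{eq:alt2} is false at $p=p^*+\alpha$, so~\eqref{eq:alt1} holds there. These are the two required bounds, with $\theta=\eta^2$.\hfill$\blacksquare$

\begin{thebibliography}{20}

\bibitem{gallager}
R.~G. Gallager, \emph{Low-Density Parity-Check Codes}. Cambridge, MA: MIT Press, 1963.

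\bibitem{di}
C.~Di, D.~Proietti, I.~E. Telatar, T.~J. Richardson, and R.~L. Urbanke, ``Finite-length analysis of low-density parity-check codes on the binary erasure channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, 2002.

\bibitem{sv}
M.~Schwartz and A.~Vardy, ``On the stopping distance and the stopping redundancy of codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.

\bibitem{hehn}
T.~Hehn, O.~Milenkovic, S.~Laendner, and J.~B. Huber, ``Permutation decoding and the stopping redundancy hierarchy of cyclic and extended cyclic codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.

\bibitem{ht}
H.~D.~L. Hollmann and L.~M. G.~M. Tolhuizen, ``On parity-check collections for iterative erasure decoding that correct all correctable erasure patterns of a given size,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.

\bibitem{wa}
J.~H. Weber and K.~A.~S. Abdel-Ghaffar, ``Results on parity-check matrices with optimal stopping and/or dead-end set enumerators,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.

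\bibitem{hs}
J.~Han and P.~H. Siegel, ``On ML redundancy of codes,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2008.

\bibitem{ysbk}
Y.~Yakimenka, V.~Skachek, I.~E. Bocharova, and B.~D. Kudryashov, ``Stopping redundancy hierarchy beyond the minimum distance,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019; arXiv:1804.06770.

\bibitem{mmu}
C.~M\'easson, A.~Montanari, and R.~Urbanke, ``Maxwell construction: The hidden bridge between iterative and maximum a posteriori decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.

\bibitem{zhu}
J.~Zhu, ``Limits of weight-bounded redundant checks for peeling decoding of random regular LDPC codes,'' arXiv:2610.05260, 2026.

\bibitem{etv}
T.~Etzion, A.~Trachtenberg, and A.~Vardy, ``Which codes have cycle-free Tanner graphs?'' \emph{IEEE Trans. Inf. Theory}, vol.~45, 1999.

\bibitem{kashyap}
N.~Kashyap, ``A decomposition theory for binary linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.

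\bibitem{bw}
E.~Ben-Sasson and A.~Wigderson, ``Short proofs are narrow---resolution made simple,'' \emph{J. ACM}, vol.~48, 2001.

\bibitem{nn}
J.~Naor and M.~Naor, ``Small-bias probability spaces: Efficient constructions and applications,'' \emph{SIAM J. Comput.}, vol.~22, 1993.

\bibitem{gm}
V.~Guruswami and J.~Mosheiff, ``Punctured low-bias codes behave like random linear codes,'' in \emph{Proc. IEEE Symp. Found. Comput. Sci.}, 2022.

\bibitem{mcd}
C.~McDiarmid, ``On the method of bounded differences,'' in \emph{Surveys in Combinatorics}. Cambridge Univ. Press, 1989.

\bibitem{wiberg}
N.~Wiberg, ``Codes and decoding on general graphs,'' Ph.D. dissertation, Link\"oping University, 1996.

\bibitem{tz}
J.-P. Tillich and G.~Z\'emor, ``Discrete isoperimetric inequalities and the probability of a decoding error,'' \emph{Combin. Probab. Comput.}, vol.~9, 2000.

\bibitem{kru}
S.~Kudekar, T.~J. Richardson, and R.~L. Urbanke, ``Threshold saturation via spatial coupling: Why convolutional LDPC ensembles perform so well over the BEC,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.

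\end{thebibliography}
\end{document}
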